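\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SAT}{\mathcal{D}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\Ends}[1]{\mathcal{E}(#1)}
\newcommand{\EndsFin}[1]{\mathcal{E}_{<\infty}(#1)}
\newcommand{\EndsInf}[1]{\mathcal{E}_{\infty}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

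\title{Ends of stationary spaces: drift and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levit and Silman showed that a random metric measure space which is stationary for a reversible walk with bounded steps has $0,1,2$ or a Cantor space of infinite-volume ends. We replace reversibility by a zero flux condition and, for uniformly non-degenerate walks, bounded steps by a sharp tail condition. For stationary random subgroups of a finitely generated group, the classification holds whenever the step distribution is centered and has tail $o(r^{-2})$. Both conditions are optimal. On a non-abelian free group, every measure with non-zero drift, and also a symmetric measure with tail $O(r^{-2})$, admits a stationary random subgroup with countably infinitely many ends. This answers a question of Hartman and Kalma. For connected unimodular Lie groups we show that neither symmetry nor any moment condition is needed.
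\end{abstract}

\maketitle

\section{Introduction}

A \emph{random metric measure space} is a probability measure $\nu$ on a class of pointed metric measure spaces $(M,d,m,p)$. All of our spaces are proper length spaces. A \emph{Markov kernel} $K$ prescribes a random walk on each space, and $\nu$ is \emph{stationary} if it is unchanged when the base point takes one step. We write $\Ends{M}$ for the space of ends of $M$, and $\EndsInf{M}$ and $\EndsFin{M}$ for the sets of ends of infinite and of finite volume.

Levit and Silman \cite[Theorem 1.1]{LS} classified the ends of stationary spaces under five assumptions on the kernel. Three of these say that the walk preserves the volume, is irreducible, and spreads some mass over a ball around its current position. We call such kernels \emph{regular} (Definition \ref{def:regular}). The other two say that the walk is reversible and that its steps are bounded. The subject of this paper is how far these last two can be relaxed.

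We call $K$ \emph{balanced} on $M$ if the walk carries as much volume into every set with compact boundary as it carries out of it. It has \emph{light tails} if the volume that jumps into such a set and lands at distance at least $r$ from a fixed point is $o(1/r)$. It is \emph{uniformly centralized} if the local spreading of mass is uniform over $M$. The precise statements are in Definition \ref{def:new}. Our general result is the following.

\begin{theorem}\label{thm:general}
Let $\nu$ be a random metric measure space, stationary with respect to a regular Markov kernel $K$. Consider the following conditions on a space $M$.
\begin{enumerate}
\item[(a)] On $M$, the kernel $K$ is balanced and bounded.
\item[(b)] On $M$, the kernel $K$ is balanced, is uniformly centralized and has light tails.
\item[(c)] $M$ has finitely many ends.
\end{enumerate}
Then $\nu$-almost every space $M$ satisfying at least one of these conditions has both of the following properties.
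\begin{enumerate}
\item The space $\EndsInf{M}$ has at most two points or is a Cantor space.
\item The set $\EndsFin{M}$ is empty or dense in $\Ends{M}$.
\end{enumerate}
\end{theorem}

A bounded reversible kernel is balanced, so case (a) contains \cite[Theorem 1.1]{LS}. In case (c) nothing is assumed about symmetry or step size.

The hypotheses take a simple form for groups. Let $\Gamma$ be a finitely generated group with word length $|\cdot|$. A probability measure $\mu$ on $\Gamma$ is \emph{generating} if its support generates $\Gamma$ as a semigroup. It is \emph{centered} if it has a finite first moment and $\int\chi\dd\mu=0$ for every homomorphism $\chi:\Gamma\to\RR$. Given a finite first moment, this is automatic if $\mu$ is symmetric or if $\Gamma$ has finite abelianization.

\begin{cor}\label{cor:discrete}
Let $\mu$ be a centered generating probability measure on a finitely generated group $\Gamma$, and suppose that
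\begin{equation}\label{eq:tail}
\mu\{g:|g|>r\}=o(r^{-2})\qquad\text{as } r\to\infty.
\end{equation}
Then the Schreier graph of any $\mu$-stationary random subgroup almost surely has $0,1,2$ or a Cantor space of ends.
\end{cor}

A finite second moment implies \eqref{eq:tail}. The corollary was known for symmetric measures of finite support \cite[Corollary 1.2]{LS}.

For Lie groups, \cite{LS} assumes that $\mu$ is symmetric and compactly supported. Here both assumptions can be removed altogether. A measure is \emph{spread out} if one of its convolution powers is not singular to Haar measure, and \emph{generating} if its support generates a dense subsemigroup.

\begin{theorem}\label{thm:Lie}
Let $G$ be a connected unimodular Lie group and let $\mu$ be any spread-out generating probability measure on $G$. If $\Delta$ is a discrete $\mu$-stationary random subgroup, then $\Delta\backslash G$ almost surely has properties (1) and (2).
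\end{theorem}

\subsection{Sharpness}
Hartman and Kalma \cite[\S1]{HK} asked whether a stationary random subgroup for a non-symmetric or infinitely supported measure can have countably infinitely many ends. The answer is yes in both cases.

\begin{theorem}\label{thm:sharp}
Let $\FF_k$ be the free group of rank $k\ge2$. In each of the following cases there is a stationary random subgroup whose Schreier graph almost surely has space of ends homeomorphic to the one-point compactification $\NN\cup\{\infty\}$.
\begin{enumerate}
\item[(i)] The walk is driven by an arbitrary non-centered probability measure on $\FF_k$ with a finite first moment.
\item[(ii)] The walk is driven by a certain symmetric generating probability measure $\mu$ on $\FF_k$ with $\mu\{g:|g|>r\}=O(r^{-2})$.
\item[(iii)] The walk is given by a certain regular, reversible and balanced kernel with light tails, on a class of Schreier graphs of $\FF_2$.
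\end{enumerate}
\end{theorem}

Thus $o(r^{-2})$ cannot be replaced by $O(r^{-2})$ in \eqref{eq:tail}, and none of the three requirements in case (b) of Theorem \ref{thm:general} can be dropped. Part (i) and Corollary \ref{cor:discrete} together give an exact criterion.

\begin{cor}
Let $\mu$ be a generating probability measure on $\FF_k$, $k\geq 2$, satisfying \eqref{eq:tail}. All $\mu$-stationary random subgroups almost surely have $0,1,2$ or a Cantor space of ends if and only if $\mu$ is centered.
\end{cor}

\subsection{Method of proof}
We follow the strategy of \cite{LS}. If the classification fails, then some property of positive probability is absent from an infinite-volume set $U$ with compact boundary. By Kac's inequality the walk then leaves $U$ in finite expected time. The task is to show that it cannot.

In \cite{LS} this is done by reflecting the walk near $\partial U$, which uses reversibility and bounded steps. We study the walk killed on leaving $U$ instead. For a balanced kernel, the expected exit time is infinite on average over the points at which the walk enters $U$. This settles the bounded case. With long jumps it is not enough, because the divergence may come from deep entrance points which the stationary walk rarely uses. Theorem \ref{thm:sharp}(ii) exploits precisely this. Under light tails we exclude it by an energy estimate, which shows that the Green function of $U$ decays too slowly to be integrable.

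For Lie groups, we show that a quotient with more than two ends carries no flux and has relatively compact orbits under the solvable radical. Furstenberg's description of stationary measures then allows us to exchange $\mu$ for a compactly supported measure.

\subsection{Related works}
Ghys \cite{Ghys} classified the ends of generic leaves of compact laminations with respect to harmonic measures. Biringer and Raimbault \cite{BR} treated unimodular random manifolds; see \cite{Khezeli} for unimodular metric measure spaces. For stationary random graphs, Curien \cite[Corollary 24]{Curien} showed that the number of ends is $0,1,2$ or infinite. Hartman and Kalma \cite{HK} proved the same for stationary random subgroups of finitely generated groups and arbitrary generating measures. Case (c) of Theorem \ref{thm:general} extends their theorem to metric measure spaces.

The work closest to ours is \cite{LS}. We take from it the framework, the use of return times, and the two geometric cores of \S\ref{sec:cores}. The flux homomorphism of Lemma \ref{lem:flux} is known for discrete groups as the transfer character \cite[\S4.H]{Cornulier}. The graphs in \S\ref{sec:examples} were suggested by Savchuk's Schreier graphs of Thompson's group $F$, which are trees with rays attached \cite{Savchuk}. For semisimple groups with finite center, Theorem \ref{thm:Lie} is a quick consequence of \cite{LS} and \cite{Fur2}; the additional work concerns the radical.

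\section{Random walks on metric measure spaces}

\subsection{Spaces and kernels}
A \emph{space} is a proper length space $(M,d)$ with a non-zero Radon measure $m$. Such a space is geodesic, and it is Freudenthal in the sense of \cite{LS}. Open and closed balls are denoted $B(x,r)$ and $\bar B(x,r)$. A \emph{region} is a Borel set $U\subset M$ with compact boundary. Every path from $U$ to $U^c=M\setminus U$ meets $\partial U$.

As in \cite[\S2]{LS}, we fix a Borel class $\SAT$ of pointed spaces which is closed under change of base point. For $q\in M$ we write $[q]\in\SAT$ for $M$ pointed at $q$. A Markov kernel assigns to $(M,q)$ a probability measure $K_q$ on $M$, in a Borel way compatible with isomorphisms. If $(X_n)$ is the resulting walk on $M$, then $([X_n])$ is a Markov chain on $\SAT$. The measure $\nu$ is stationary if it is stationary for this chain.

We allow the spaces to carry extra structure, such as edge labels or a group action. In a graph, $m$ is carried by the vertices and only vertices serve as base points. For Borel sets $E,E'\subset M$ put
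\[
K_{E\to E'}=\int_E K_x(E')\dd m(x).
\]

\begin{definition}[{cf.\ \cite[\S2.3]{LS}}]\label{def:regular}
The kernel $K$ is \emph{regular} if the following hold on every space $M$.
\begin{itemize}
\item $K$ is \emph{intrinsically stationary}: $K_{M\to E}=m(E)$ for all $E$.
\item $K$ is \emph{intrinsically irreducible}: $m\ll\sum_{n\ge1}K^n_x$ for all $x$.
\item $K$ is \emph{centralized}: there is $\varepsilon>0$ such that for every $x$ we have $K_x\ge c_x\, m|_{B(x,\varepsilon)}$ with some $c_x>0$.
\end{itemize}
It is \emph{bounded} on $M$ if there is $\rho$ such that each $K_x$ is carried by $\bar B(x,\rho)$. It is \emph{reversible} if $K_{E\to E'}=K_{E'\to E}$ for all $E,E'$.
\end{definition}

\begin{definition}\label{def:new}
Let $M$ be a space and $o\in M$.
\begin{itemize}
\item $K$ is \emph{balanced} on $M$ if $K_{U\to U^c}=K_{U^c\to U}<\infty$ for every region $U$.
\item $K$ has \emph{light tails} on $M$ if $r\,K_{U^c\to U\setminus B(o,r)}\to0$ as $r\to\infty$, for every region $U$. This does not depend on $o$.
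\item $K$ is \emph{uniformly centralized} on $M$ if there are $\delta,c,v>0$ such that $m(B(z,\delta))\ge v$ for all $z\in M$, and $K_x\ge c\,m|_{B(x,3\delta)}$ for $m$-almost all $x$.
\end{itemize}
\end{definition}

\subsection{Walks on quotients of groups}
Let $G$ be either a finitely generated group with a word metric, or a connected unimodular Lie group with a left-invariant Riemannian metric. Write $|g|=d(e,g)$. For a discrete subgroup $\Delta$ let $M=\Delta\backslash G$, with the right-invariant measure $m$ induced by Haar measure. In the finitely generated case $M$ denotes the Schreier graph with counting measure on its vertices. Note that $d(x,xg)\le|g|$.

A probability measure $\mu$ on $G$ defines an intrinsically stationary kernel, for which $K_x$ is the law of $xg$ with $g\sim\mu$. We identify $(M,\Delta g)$ with the point $g^{-1}\Delta g$ of the compact Chabauty space $\Sub(G)$. Stationary random spaces are then the same as $\mu$-stationary random subgroups.

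\begin{lemma}\label{lem:flux}
Let $U\subset M$ be a region. Then $\chi_U(g)=m(Ug\setminus U)-m(U\setminus Ug)$ defines a homomorphism $G\to\RR$. If $\mu$ has a finite first moment, then $K_{U\to U^c}$ and $K_{U^c\to U}$ are finite and
\[
K_{U\to U^c}-K_{U^c\to U}=\int\chi_U\dd\mu .
\]
If $\mu$ satisfies \eqref{eq:tail}, then $K$ has light tails.
\end{lemma}

\begin{proof}
The function $g\mapsto m(U\triangle Ug)$ is subadditive. It is bounded for $|g|\le 1$, since $U\triangle Ug$ lies within distance $|g|$ of $\partial U$. Hence it is at most $C(1+|g|)$. The formula $\chi_U(g)=\int(1_{Ug}-1_U)\dd m$ and the invariance of $m$ show that $\chi_U$ is a homomorphism. The second assertion follows from
\[
K_{U\to U^c}=\int m(Ug\setminus U)\dd\mu(g),\qquad K_{U^c\to U}=\int m(U\setminus Ug)\dd\mu(g).
\]
Finally, suppose $\partial U\subset B(o,r_0)$. A step from $U^c$ to $U\setminus B(o,r)$ has length at least $r-r_0$. So
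\[
K_{U^c\to U\setminus B(o,r)}\le C\int_{|g|\ge r-r_0}(1+|g|)\dd\mu(g),
\]
which is $o(1/r)$ under \eqref{eq:tail}.
\end{proof}

\section{Expected exit times}\label{sec:exit}

In this section we fix one space $M$, an intrinsically stationary kernel $K$ on it, and a region $U$ of infinite volume. Let $\tau=\min\{n\ge1:X_n\notin U\}$.

\begin{prop}\label{prop:exit}
Suppose that condition (a) or (b) of Theorem \ref{thm:general} holds, or that $U^c$ is bounded. Then $x\mapsto\EE_x\tau$ is not integrable on some bounded subset of $M$.
\end{prop}

In each of the three cases we have
\begin{equation}\label{eq:balance}
K_{U\to U^c}=K_{U^c\to U}<\infty .
\end{equation}
Indeed, when $U^c$ is bounded both sides equal $m(U^c)-K_{U^c\to U^c}$.

The measure $J(\mathrm dx,\mathrm dy)=m(\mathrm dx)K_x(\mathrm dy)$ on $M\times M$ has both marginals equal to $m$. Thus $K$ acts on non-negative functions modulo null sets, and its adjoint $K^*$ satisfies $K^*1=1$. Relations between functions are meant almost everywhere. Define
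\[
Tf=1_UK(1_Uf),\qquad T^*f=1_UK^*(1_Uf),\qquad u=\sum_{n\ge0}T^n1_U,
\]
so that $u(x)=\EE_x\tau$ for $x\in U$. Put also
\[
\beta=1_U-T^*1_U=1_UK^*1_{U^c},\qquad \gamma=1_U-T1_U .
\]
Then $\int_E\beta\dd m=K_{U^c\to E}$ for $E\subset U$, and $\int\gamma\dd m=K_{U\to U^c}$.

\subsection{Two consequences of zero flux}
The first is a version of Kac's formula.

\begin{lemma}\label{lem:kac}
If \eqref{eq:balance} holds and $u<\infty$ almost everywhere, then $\int u\beta\dd m=m(U)$.
\end{lemma}

\begin{proof}
The walk leaves $U$ almost surely, so $\sum_{n\ge0}T^n\gamma=1_U$. Let $w$ be the decreasing limit of $T^{*n}1_U$. Then $T^*w=w$ and $\sum_{n\ge0}T^{*n}\beta=1_U-w$. By duality and \eqref{eq:balance},
\[
\int(1_U-w)\gamma\dd m=\int\beta\sum_{n\ge0}T^n\gamma\dd m=\int\beta\dd m=\int\gamma\dd m<\infty .
\]
Hence $\int w\gamma\dd m=0$. It follows that $\int w\dd m=\sum_n\int wT^n\gamma\dd m=\sum_n\int w\gamma\dd m=0$. Therefore $\int u\beta\dd m=\int\sum_nT^{*n}\beta\dd m=m(U)$.
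\end{proof}

The second is an energy estimate which does not need reversibility.

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:balance}. Let $h\ge0$ be an integrable function which vanishes outside $U$ and satisfies $h\ge T^*h$. For $t>0$ put $\psi=(t-h)_+1_U$. Then
\[
\int(\psi(x)-\psi(y))^2\dd J\le 2t^2\,K_{U^c\to\{\psi>0\}} .
\]
\end{lemma}

\begin{proof}
For $k=1,2$ the function $\psi^k-t^k1_U$ is $m$-integrable, since $h$ is. So $\psi(x)^k-\psi(y)^k$ is $J$-integrable, with integral $t^k(K_{U\to U^c}-K_{U^c\to U})=0$. Consequently
\[
\int(\psi(x)-\psi(y))^2\dd J=2\int\psi(y)\bigl(\psi(y)-\psi(x)\bigr)\dd J .
\]
We have $t-h\le\psi+t1_{U^c}$ everywhere. Hence on $\{\psi>0\}$,
\[
\psi=t-h\le K^*(t-h)\le K^*\psi+t\beta .
\]
For every ball $B$ this gives
\[
\int_{M\times B}\psi(y)\bigl(\psi(y)-\psi(x)\bigr)\dd J=\int_B\psi(\psi-K^*\psi)\dd m\le t^2\int_{\{\psi>0\}}\beta\dd m .
\]
Let $B$ increase to $M$ and use dominated convergence.
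\end{proof}

\subsection{Divergence of the exit time}

\begin{proof}[Proof of Proposition \ref{prop:exit}]
Assume that $\EE_x\tau$ is integrable on bounded sets. Lemma \ref{lem:kac} gives $\int u\beta\dd m=\infty$. In case (a) this is absurd, because $\beta\le1$ and $\beta$ vanishes outside a bounded neighborhood of $\partial U$. If $U^c$ is bounded it is again absurd, because
\[
\int u\beta\dd m=\int_{U^c}Ku\dd m\le\int_{U^c}\EE_x\tau\dd m(x)<\infty .
\]

It remains to treat case (b). Let $\delta,c,v$ be as in Definition \ref{def:new}, and note that $cv\le1$. Put
\[
\theta=\frac{cv}2,\qquad L=\frac4{cv},\qquad Q(r)=K_{U^c\to U\setminus B(o,r)} .
\]
Since the tails are light, we may choose $r_0>\delta$ with $\partial U\subset B(o,r_0-\delta)$ and
\begin{equation}\label{eq:r0}
\frac{16L}{cv^2\delta}\;rQ(r)\le\frac14\qquad\text{for all }r\ge r_0 .
\end{equation}
Let $h=\sum_{n\ge0}T^{*n}1_{U\cap B(o,r_0)}$. Then $h\ge T^*h$ and $\int h\dd m=\int_{U\cap B(o,r_0)}u\dd m<\infty$. We claim that for all $k\geq 0$,
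\begin{equation}\label{eq:claim}
h\ge\theta^k\quad\text{on }U\cap B(o,L^kr_0).
\end{equation}

This is clear for $k=0$. Assume it for $k$, and put $t=\theta^k$, $r=L^kr_0$ and $\psi=(t-h)_+1_U$. Then $\psi$ vanishes on $B(o,r)$, so Lemma \ref{lem:energy} gives
\[
\int(\psi(x)-\psi(y))^2\dd J\le2t^2Q(r).
\]
Let $z\in U$ satisfy $r\le d(o,z)\le Lr$. Choose points $o=z_0,\dots,z_n=z$ along a geodesic, with consecutive distances in $[\delta/2,\delta]$. Then $n\le2Lr/\delta$. Let $D_i=B(z_i,\delta)$, and let $a_i$ be the average of $\psi$ over $D_i$. In particular $a_0=0$. On $D_{i-1}\times D_i$ we have $J\ge c\,m\otimes m$, whence
\[
(a_i-a_{i-1})^2\le\frac1{cv^2}\int_{D_{i-1}\times D_i}(\psi(x)-\psi(y))^2\dd J .
\]
No point lies in more than four of the balls $D_i$. By Cauchy--Schwarz and \eqref{eq:r0},
\[
a_n^2\le n\sum_{i=1}^n(a_i-a_{i-1})^2\le\frac{4n}{cv^2}\cdot2t^2Q(r)\le\frac{t^2}4 .
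\]
The ball $D_n$ is connected and misses $\partial U$, so it lies in $U$. There $h\ge t-\psi$, and therefore $\int_{D_n}h\dd m\ge vt/2$. Using uniform centralization once more, on $D_n$ we get
\[
h\ge T^*h\ge c\int_{D_n}h\dd m\ge\theta t .
\]
Countably many such balls cover $U\cap B(o,Lr)\setminus B(o,r)$. This proves \eqref{eq:claim} for $k+1$.

The set $U$ is unbounded, and a geodesic from $o$ to a point of $U$ stays in $U$ after leaving $B(o,r_0)$. Placing disjoint $\delta$-balls along such geodesics shows that $m(U\cap B(o,r))\ge c'r$ for some $c'>0$ and all large $r$. Now \eqref{eq:claim} gives $\int h\dd m\ge c'r_0(\theta L)^k=c'r_02^k$ for all large $k$. This contradicts the integrability of $h$.
\end{proof}

\section{No stationary geometric core}

In the terminology of \cite[\S4]{LS}, a Borel set $A\subset\SAT$ is a \emph{geometric core} if every $(M,p)\in A$ contains an infinite-volume region $U$ which \emph{avoids} $A$. This means that $[q]\notin A$ for all $q\in U$. The next theorem implies that geometric cores are null whenever (a) or (b) holds almost surely.

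\begin{theorem}\label{thm:core}
Let $\nu$ be stationary with respect to a regular kernel $K$, and let $A\subset\SAT$ be Borel. For $\nu$-almost every $(M,p)\in A$ the following hold.
\begin{enumerate}
\item[(i)] If $M$ satisfies (a) or (b), then no infinite-volume region of $M$ avoids $A$.
\item[(ii)] If $m(M)=\infty$, then $\{q\in M:[q]\in A\}$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the stationary chain $Y_n=[X_n]$ with $Y_0\sim\nu$. Let $\sigma_n=\min\{j\ge1:Y_{n+j}\in A\}$, and put $f(q)=\EE_q\sigma_0$. Kac's inequality says that
\[
\EE[1_A(Y_0)\sigma_0]=\sum_{j\ge0}\PP(Y_0\in A,\ Y_1,\dots,Y_j\notin A)\le1 .
\]
Indeed, any finitely many of these events become disjoint when shifted to end at a common time. If $Y_0\in A$, then considering the last visit to $A$ up to time $n$ shows that $\sigma_n\le\sum_{i=0}^n1_A(Y_i)\sigma_i$. Hence $\int_AK^nf\dd\nu\le n+1$.

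So for almost every $(M,p)\in A$ we have $K^nf(p)<\infty$ for all $n$. Fix such a space. Then $Kf$ is finite $K_p^n$-almost everywhere for each $n$, and hence $m$-almost everywhere by irreducibility. Since $K$ is centralized, $f$ is integrable on $B(q,\varepsilon)$ for almost every $q$. These balls cover the support of $m$, so $f$ is integrable on every bounded set.

If a region $U$ avoids $A$, then its exit time satisfies $\EE_q\tau\le f(q)$. Both assertions now follow from Proposition \ref{prop:exit}. For (ii) take $U$ to be the complement of a large ball.
\end{proof}

\section{Space of ends and geometric cores}\label{sec:cores}

We recall some standard facts; see \cite[\S5.1]{LS}. The complement of a closed ball has finitely many unbounded components, and the union of its bounded components is bounded. The unbounded components determine a basis for the topology of $\Ends{M}$, which is compact, metrizable and totally disconnected. An end has infinite volume if all of its neighborhoods do, so $\EndsInf{M}$ is closed. By compactness, an unbounded component has infinite volume if and only if it contains an infinite-volume end.

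We use two of the Borel sets introduced in \cite[\S5.2]{LS}. Let $r,v>0$, and let ``component'' refer to $M\setminus\bar B(p,r)$.
\begin{itemize}
\item $(M,p)\in A_r$ if at least three components have infinite volume, and some component $W$ contains exactly one infinite-volume end.
\item $(M,p)\in A_{r,v}$ if $m(\bar B(p,r))\ge v$, some unbounded component has volume less than $v$, and some unbounded component $W$ contains no finite-volume end.
\end{itemize}

\begin{lemma}\label{lem:cores}
A pointed space fails (1) or (2) if and only if it belongs to $A_r$ or $A_{r,v}$ for some rational $r,v$. Each of these sets $A$ is a geometric core. If $(M,p)\in A$ and $M$ has finitely many ends, then $\{q:[q]\in A\}$ is bounded.
\end{lemma}

\begin{proof}
By Brouwer's characterization of the Cantor space, (1) fails exactly when $\EndsInf{M}$ has at least three points, one of which is isolated. This is equivalent to membership in $A_r$ for large $r$. The neighborhoods of a finite-volume end have volume tending to zero. So the failure of (2) is equivalent to membership in $A_{r,v}$ for some $v$ and large $r$.

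The remaining assertions rest on the following observation. Let $s\ge r$, let $W$ be a component of $M\setminus\bar B(p,s)$, and let $q\in W$ satisfy $d(p,q)>s+r$. Then $\bar B(q,r)\subset W$. The set $M\setminus W$ is connected, so it lies in a single component $W_0$ of $M\setminus\bar B(q,r)$. All other components lie in $W$.

Let $(M,p)\in A$. Take $s=r$ and $W$ as in the definition of $A$. Then $U=W\setminus\bar B(p,2r)$ is a region of infinite volume. Let $q\in U$. If $A=A_r$, then at most one component besides $W_0$ has infinite volume. If $A=A_{r,v}$, then $m(W_0)\ge v$ and all other unbounded components have infinite volume. In both cases $[q]\notin A$, so $A$ is a geometric core.

Suppose in addition that $M$ has finitely many ends. Choose $s$ so that each unbounded component of $M\setminus\bar B(p,s)$ contains exactly one end, and, when $A=A_{r,v}$, has volume either infinite or less than $v$. Every sufficiently distant point $q$ lies in such a component $W$. Then $M\setminus\bar B(q,r)$ has at most two unbounded components, so $[q]\notin A_r$. Now let $A=A_{r,v}$. If $m(W)<v$ then $m(\bar B(q,r))<v$. Otherwise every unbounded component of $M\setminus\bar B(q,r)$ has volume at least $v$. In either case $[q]\notin A$.
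\end{proof}

\section{Proof of the main results}

\subsection{Metric measure spaces and Schreier graphs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A$ be one of the countably many sets in Lemma \ref{lem:cores}. Every space in $A$ has infinite volume. By that lemma and Theorem \ref{thm:core}(i), almost no space in $A$ satisfies (a) or (b). By Theorem \ref{thm:core}(ii), almost no space in $A$ satisfies (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
Replace $\mu$ by $\frac1N\sum_{n=1}^N\mu^{*n}$. This preserves stationarity and centering. It also preserves \eqref{eq:tail}, because $\mu^{*n}\{|g|>r\}\le n\,\mu\{|g|>r/n\}$. For large $N$ the new measure charges every element of length at most $2$. The kernel is then regular, and it is uniformly centralized with $\delta=v=1$. By Lemma \ref{lem:flux} it is balanced and has light tails. All ends of a Schreier graph have infinite volume, so case (b) of Theorem \ref{thm:general} gives the result.
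\end{proof}

\subsection{Lie groups}
Let $G$ be a connected unimodular Lie group with solvable radical $R$. We use three classical theorems.
\begin{itemize}
\item (Auslander; see \cite[Theorem 8.24]{Rag}.) If $\Delta\le G$ is discrete, then the identity component of $\overline{\Delta R}$ is solvable.
\item (Auslander--Tolimieri \cite{AT}.) A homogeneous space of a connected solvable Lie group is a vector bundle over a compact manifold. In particular it has at most two ends.
\item (Furstenberg \cite{Fur1}, \cite[Theorem 2.1]{Fur2}; see also \cite{NZ}.) Let $S$ be a connected semisimple Lie group with finite center and minimal parabolic subgroup $P$, where $P=S$ if $S$ is compact. Let $\mu$ be an absolutely continuous probability measure on $S$ whose support contains an identity neighborhood. Then every $\mu$-stationary probability measure on a compact metrizable $S$-space has the form $\kappa*\lambda$, where $\kappa$ is a probability measure on $S$ and $\lambda$ is a $P$-invariant probability measure.
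\end{itemize}

\begin{lemma}\label{lem:radical}
Let $\Delta\le G$ be discrete, and suppose that $M=\Delta\backslash G$ has more than two ends. Then $\Delta$ is cocompact in $H=\overline{\Delta R}$, and $\chi_U=0$ for every region $U\subset M$.
\end{lemma}

\begin{proof}
The subgroup $\Delta H^\circ$ is open and dense in $H$, so it equals $H$. Thus $F=\Delta\backslash H$ is a closed connected submanifold of $M$, homogeneous under the solvable group $H^\circ$. So $F$ has at most two ends. The translates $Fg$, which we call fibers, partition $M$. Each fiber is $R$-invariant, since $R$ is normal and contained in $H$.

Suppose that $F$ is not compact. We claim that every unbounded region $W$ meets $F$ in an unbounded set. Assume instead that $W\cap F$ is bounded. If $xg\in W$ with $x\in F$ and $|g|\le s$, then either $x\in W$ or $d(xg,\partial W)\le s$. Hence $W\cap\bigcup_{|g|\le s}Fg$ is bounded for every $s$. In particular $W$ contains no fiber. By connectedness, every fiber meeting $W$ meets the compact set $\partial W$. So $W\subset\bigcup_{|g|\le s}Fg$ for some $s$, and $W$ is bounded, which proves the claim. Applying the claim to disjoint neighborhoods of three ends of $M$ produces three ends of $F$, a contradiction.

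Thus $F$ is compact. Given a region $U$, remove from it the union of the fibers meeting $\partial U$, which is a compact set. The remaining region $U'$ is a union of fibers, so $\chi_U=\chi_{U'}$ vanishes on $R$. As $G/R$ is perfect, $\chi_U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
The hypotheses on $\mu$ are invariant under $g\mapsto g^{-1}$. We may therefore write stationarity as $\mu*\nu=\nu$, for the left action of $G$ on $\Sub(G)$ by conjugation.

\emph{Step 1: reductions.} Some power of $\mu$ dominates $\varphi(g)\dd g$ for a non-zero bounded function $\varphi\ge0$. Since $\varphi*\varphi$ is continuous and $\mu$ is generating, a higher power dominates a non-zero multiple $\eta$ of Haar measure on an identity neighborhood. Replace $\mu$ by this power. Iterating the identity $\nu=\eta*\nu+(\mu-\eta)*\nu$ shows that $\nu$ is stationary for the probability measure $\sum_{n\ge0}(\mu-\eta)^{*n}*\eta$. So we may assume that $\mu$ is absolutely continuous and that $\mu\ge\eta$. Since $G$ is connected, every compact set carries a multiple of Haar measure dominated by a power of $\mu$. In particular the kernel is regular.

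Let $Z$ be the conjugation-invariant Borel set of discrete subgroups whose quotient has more than two ends and fails (1) or (2). By case (c) of Theorem \ref{thm:general} it suffices to prove that $\nu(Z)=0$. If not, we may condition on $Z$ and assume that $\nu(Z)=1$.

\emph{Step 2: invariance under the radical.} Let $O(\Delta)$ be the closure of the $R$-orbit of $\Delta$ in $\Sub(G)$. This defines a $G$-equivariant Borel map to the compact space of closed subsets of $\Sub(G)$. If $\Delta\in Z$, then its $\overline{\Delta R}$-orbit is compact by Lemma \ref{lem:radical}, so $O(\Delta)\subset Z$.

Consider the probability measures on the compact space of pairs $(Y,\Lambda)$ with $Y\subset\Sub(G)$ closed and $\Lambda\in Y$, whose first marginal is $O_*\nu$. They form a non-empty compact convex set, which is preserved by $R$ and by convolution with $\mu$. Since $R$ is solvable, it has fixed points in this set. Since $R$ is normal, convolution with $\mu$ preserves the set of these fixed points, and therefore fixes one of them. Its second marginal $\nu_1$ is $\mu$-stationary and $R$-invariant, and $\nu_1(Z)=1$.

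\emph{Step 3: invariance under the center.} We use the standard argument of Choquet--Deny type. Let $\bar\mu$ be the image of $\mu$ in $G/R$, and let $z\in G/R$ be central. Some power $\bar\mu^{*n}$ dominates a positive multiple of $\alpha*\frac12(\delta_e+\delta_z)$, with $\alpha$ a probability measure. Since $z$ is central, $\bar\mu^{*nk}$ is a mixture of measures of the form $\alpha'*(\frac12(\delta_e+\delta_z))^{*j}$, where $j$ is binomially distributed and tends to infinity with $k$. Hence $\|\delta_z*\bar\mu^{*nk}-\bar\mu^{*nk}\|\to0$, and so $z\nu_1=\nu_1$. Thus $\nu_1$ is invariant under the preimage $R'$ of the center of $G/R$.

\emph{Step 4: changing the walk.} The center-free semisimple group $S=G/R'$ acts on the compact convex set $\mathcal Q$ of $R'$-invariant probability measures on $\Sub(G)$. Any limit of the Ces\`aro averages of $\mu^{*n}*\delta_{\nu_1}$ is a stationary measure on $\mathcal Q$ with barycenter $\nu_1$. Apply Furstenberg's theorem to it and take barycenters. This gives a $P$-fixed point $\lambda_0\in\mathcal Q$ with $\nu_1=\kappa*\lambda_0$. Since $Z$ is invariant, $\lambda_0(Z)=1$.

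Let $S_0\le S$ be a maximal compact subgroup with Haar probability measure $m_0$, and put $\nu_2=m_0*\lambda_0$. Then $\nu_2(Z)=1$. Since $S=S_0P$, we have $m_0*s\lambda_0=\nu_2$ for every $s\in S$, and hence also $m_0*s\nu_2=\nu_2$. Let $\mu_2$ be the convolution of a compactly supported lift of $m_0$ to $G$ with normalized Haar measure on a large ball. Then $\mu_2*\nu_2=\nu_2$. The measure $\mu_2$ has compact support and dominates a multiple of Haar measure near $e$, so its kernel is regular and bounded. By Lemmas \ref{lem:flux} and \ref{lem:radical}, this kernel is balanced on $\Delta\backslash G$ for every $\Delta\in Z$. Case (a) of Theorem \ref{thm:general} gives $\nu_2(Z)=0$, a contradiction.
\end{proof}

\section{Stationary random subgroups with countably many ends}\label{sec:examples}

All three examples come from a single right action of $\FF_k$. We single out two free generators $a,b$ and let the others act trivially.

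\subsection{A Schreier graph with rays}

\begin{construction}
Let $V=\NN\times\{0,1\}\times\ZZ$, and put $(i,\epsilon,j)a=(i,\epsilon,j+1)$. The points $(i,0,j)$ with $j\ge1$ are called \emph{ray points}. The generator $b$ acts as follows.
\begin{itemize}
\item It fixes every ray point.
\item It exchanges $(i,0,j)$ and $(i,1,j)$ whenever $j\le0$ is even.
\item The remaining points are partitioned into triples, each containing exactly one point of the form $(i,0,-1)$. On each triple $b$ acts as a $3$-cycle.
\end{itemize}
\end{construction}

In any Schreier graph, let the \emph{depth} $\dep(y)\in\{0,1,\dots,\infty\}$ be the distance from $y$ to the set of vertices moved by $b$. In $V$, the ray point $(i,0,j)$ has depth $j$ and all other points have depth $0$. The depth of the base vertex is a continuous function on $\Sub(\FF_k)$.

We consider walks whose step from $y$ has law $\mu_{\dep(y)}$. Here the $\mu_j$ are probability measures on $\FF_k$ with $\mu_j\to\mu_\infty$ in $\ell^1$. Such a walk induces a Feller chain on $\Sub(\FF_k)$. The following lemma is based on Foster's drift criterion \cite[Chapter 11]{MT}.

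\begin{lemma}\label{lem:foster}
Suppose that there are a function $\Phi:V\to[0,\infty)$ and constants $\eta,C,j_0>0$ such that
\begin{equation}\label{eq:drift}
K\Phi\le\Phi-\eta+C\,1_{\{\dep\le j_0\}}\quad\text{on }V .
\end{equation}
Then there is a stationary random subgroup whose Schreier graph almost surely has space of ends homeomorphic to $\NN\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Start the walk at any point of $V$. Let $\nu$ be a limit point of the Ces\`aro averages of the laws of the stabilizers of $X_n$. Then $\nu$ is stationary. Summing \eqref{eq:drift} gives
\[
0\le\EE\,\Phi(X_N)\le\Phi(X_0)-\eta N+C\sum_{n<N}\PP(\dep(X_n)\le j_0).
\]
So $\nu$ gives mass at least $\eta/C$ to the clopen set $\{\dep\le j_0\}$. Condition $\nu$ on the invariant set $\{\dep<\infty\}$.

The following properties hold in $V$ and pass to local limits. Hence they hold in $\nu$-almost every Schreier graph $Y$.
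\begin{itemize}
\item All $a$-orbits are infinite, and $b^6$ and the other generators act trivially.
\item If $b$ fixes $y$, then it fixes $ya$.
\item Every vertex is within distance $4$ of a vertex fixed by $b$.
\end{itemize}
Let $Y_0$ be the subgraph spanned by the vertices moved by $b$. It is non-empty, and it is infinite because it is preserved by $a^{-1}$. The other vertices form rays $\{ya^n:n\ge1\}$, each attached by a single edge to a vertex $y\in Y_0$. Thus $Y_0$ is connected. By the third property there are infinitely many rays.

We now pass to a cover in which $Y_0$ becomes one-ended. Let $\FF_k$ act on $Y\times\ZZ$ by $(y,l)b=(yb,l+1)$ for $y\in Y_0$, and by $(y,l)s=(ys,l)$ for all other pairs of a vertex $y$ and a free generator $s$. The stabilizer of $(y,l)$ does not depend on $l$. Sending the stabilizer of $y$ to that of $(y,0)$ is therefore an equivariant Borel map, and it preserves depth. The image of $\nu$ under this map is stationary. The new Schreier graph $Y'$ is a component of $Y\times\ZZ$. It consists of a connected graph $Y_0'$, the preimage of $Y_0$, with infinitely many rays attached.

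The shift $\zeta(y,l)=(y,l+6)$ agrees with $b^6$ on $Y_0'$, and it is an automorphism of $Y_0'$. Let $E_0\subset Y_0$ be finite and $b$-invariant, and put $E=Y_0'\cap(E_0\times[-N,N])$. Such sets exhaust $Y_0'$. We claim that $Y_0'\setminus E$ is connected.

Fix $x_0\in Y_0'$ whose first coordinate is not in $E_0$. Its entire $b$-orbit misses $E$. For any $x\in Y_0'\setminus E$, the forward or the backward $b$-orbit of $x$ misses $E$. Join $x$ to $x_0$ by a path in $Y_0'$. For $|n|$ large, the image of this path under $\zeta^n$ misses $E$. Choosing the sign of $n$ suitably, we can go from $x$ to $\zeta^nx$ along a $b$-orbit, then to $\zeta^nx_0$, and then to $x_0$, all outside $E$. This proves the claim.

So $Y_0'$ has one end. The ends of $Y'$ are those of the rays, which are isolated, together with one more end to which they converge.
\end{proof}

\subsection{Drift}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
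Let $\mu$ be non-centered with a finite first moment. After permuting and inverting the free generators, we may assume that the exponent sum $\chi$ of $a$ satisfies $\int\chi\dd\mu<0$. Take $\mu_j=\mu$ for all $j$, and $\Phi=\dep$. We always have $|\dep(yg)-\dep(y)|\le|g|$, and $\dep(yg)-\dep(y)=\chi(g)$ when $|g|<\dep(y)$. Hence
\[
K\Phi(y)-\Phi(y)\le\int\chi\dd\mu+2\int_{|g|\ge\dep(y)}|g|\dd\mu(g).
\]
The last term is bounded and tends to zero as $\dep(y)\to\infty$. So Lemma \ref{lem:foster} applies.
\end{proof}

\subsection{Long jumps}
The element $t_n=a^{-n}b^3a^n$ exchanges $(i,0,j)$ and $(i,1,j)$ when $j\le n$ and $j\equiv n\pmod 2$, and it fixes all other points of $V$. So $s_n=t_nt_{n-1}$ performs this exchange for all $j\le n$. For $n\ge0$ put
\[
g_n=s_{2^{n+1}}\,s_{2^n}.
\]
Then $|g_n|=O(2^n)$. Both $g_n$ and $g_n^{-1}$ exchange $(i,0,j)$ and $(i,1,j)$ when $2^n<j\le2^{n+1}$, and fix everything else. In particular, every ray point of depth at least $2$ is sent to depth $0$ by exactly one $g_n$, and no point is moved by two different $g_n$.

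\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\omega$ be the uniform measure on the free generators and their inverses, and put
\[
\mu=\frac13\,\omega+\sum_{n\ge0}4^{-n-1}\bigl(\delta_{g_n}+\delta_{g_n^{-1}}\bigr).
\]
This is a symmetric generating probability measure with $\mu\{|g|>r\}=O(r^{-2})$. Take $\mu_j=\mu$ for all $j$, and $\Phi=\dep^2$. At a point of depth $j\in(2^n,2^{n+1}]$,
\[
K\Phi-\Phi=\frac1{3k}-\frac{j^2}{2\cdot4^n}\le\frac16-\frac12=-\frac13 .
\]
At a point of depth $1$ we have $K\Phi\le4$. At a point of depth $0$ at most one pair $g_n^{\pm1}$ contributes, so
\[
K\Phi\le\frac13+2\cdot4^{-n-1}\cdot4^{n+1}=\frac73 .
\]
Thus \eqref{eq:drift} holds with $j_0=1$, and Lemma \ref{lem:foster} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $k=2$ and $p_n=8^{-n-1}$. Put $\phi(0)=\phi(1)=0$, put $\phi(j)=1/p_n$ for $2^n<j\le2^{n+1}$, and let $\Phi=\phi\circ\dep$. Choose $\kappa_j\in(0,\frac18)$ tending to zero with $\kappa_j|\phi(j+1)-\phi(j)|\le\frac14$. Define
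\[
\mu_j=\sum_{n\ge0}\frac{p_n}2\bigl(\delta_{g_n}+\delta_{g_n^{-1}}\bigr)+\frac18(\delta_b+\delta_{b^{-1}})+\kappa_j\delta_a+\kappa_{\max(j-1,0)}\delta_{a^{-1}}+c_j\delta_e ,
\]
where $c_j>0$ makes the total mass one.

On $V$, the steps $g_n^{\pm1}$ contribute $-1$ to $K\Phi-\Phi$ at depth at least $2$, and at most $1$ elsewhere. The steps $a^{\pm1}$ contribute at most $\frac12$, and the steps $b^{\pm1}$ contribute nothing. So Lemma \ref{lem:foster} applies.

On the graphs $Y'$ which it produces, the edge from $y$ to $ya$ is crossed with probability $\kappa_{\dep(y)}$ in either direction. The kernel is therefore reversible for counting measure. It is irreducible and has positive holding probabilities, so it is regular. All the $\mu_j$ are dominated by a single finite measure satisfying \eqref{eq:tail}. By Lemma \ref{lem:flux} and reversibility, the kernel has light tails and is balanced.
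\end{proof}

\begin{thebibliography}{Fur63b}

\bibitem[AT70]{AT}
L.~Auslander and R.~Tolimieri.
\newblock Splitting theorems and the structure of solvmanifolds.
\newblock {\em Ann. of Math.}, 92:164--173, 1970.

\bibitem[BR17]{BR}
I.~Biringer and J.~Raimbault.
\newblock Ends of unimodular random manifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 145(9):4021--4029, 2017.

\bibitem[Cor13]{Cornulier}
Y.~Cornulier.
\newblock Group actions with commensurated subsets, wallings and cubings.
\newblock arXiv:1302.5982, 2013.

\bibitem[Cur17]{Curien}
N.~Curien.
\newblock Random graphs: the local convergence point of view.
\newblock Lecture notes, 2017.

\bibitem[Fur63a]{Fur1}
H.~Furstenberg.
\newblock A Poisson formula for semi-simple Lie groups.
\newblock {\em Ann. of Math.}, 77:335--386, 1963.

\bibitem[Fur63b]{Fur2}
H.~Furstenberg.
\newblock Noncommuting random products.
\newblock {\em Trans. Amer. Math. Soc.}, 108:377--428, 1963.

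\bibitem[Ghy95]{Ghys}
\'E.~Ghys.
\newblock Topologie des feuilles g\'en\'eriques.
\newblock {\em Ann. of Math.}, 141(2):387--422, 1995.

\bibitem[HK26]{HK}
Y.~Hartman and N.~Kalma.
\newblock The no-core principle for stationary actions and ends of stationary random subgroups.
\newblock arXiv:2606.04696, 2026.

\bibitem[Khe23]{Khezeli}
A.~Khezeli.
\newblock Unimodular random measured metric spaces and Palm theory on them.
\newblock arXiv:2304.02863, 2023.

\bibitem[LS26]{LS}
A.~Levit and K.~Silman.
\newblock Ends of stationary metric measure spaces.
\newblock arXiv:2606.02864, 2026.

\bibitem[MT93]{MT}
S.~Meyn and R.~Tweedie.
\newblock {\em Markov chains and stochastic stability}.
\newblock Springer, 1993.

\bibitem[NZ99]{NZ}
A.~Nevo and R.~J. Zimmer.
\newblock Homogenous projective factors for actions of semi-simple Lie groups.
\newblock {\em Invent. Math.}, 138:229--252, 1999.

\bibitem[Rag72]{Rag}
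M.~S. Raghunathan.
\newblock {\em Discrete subgroups of Lie groups}.
\newblock Springer, 1972.

\bibitem[Sav11]{Savchuk}
D.~Savchuk.
\newblock Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set.
\newblock arXiv:1105.4017, 2011.

\end{thebibliography}

\end{document}
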